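\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Growth of Primordial Black Holes in Vacuum Dominated Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much a primordial black hole grows in the vacuum dominated era of Brans-Dicke theory. We use the full spherically symmetric field equations and assume no accretion law. For all sufficiently large values of the coupling $\omega$, we prove that a hole which starts near a Schwarzschild-de Sitter geometry of any size below the Nariai limit stays near this family for ever. Its horizon radius in the Einstein frame grows by the finite factor $(1+x)^{1/2}(1-x)^{-\gamma}$, where $x$ is the initial ratio of the black hole and cosmological horizon radii. The relative error is $O(\ln\omega/\omega)$ uniformly in $0<x<1$, and the exponent $\gamma(\omega)$ is found exactly. The bound $0.61$ on an assumed accretion efficiency is thereby replaced by a sharp threshold on the size of the hole.
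\end{abstract}

\section{Introduction}

In reference \cite{dns}, Dwivedee, Nayak and Singh followed primordial black holes (PBHs) through the vacuum dominated era of Brans-Dicke (BD) theory \cite{bd} with the law $\dot M=16\pi G^2f_{vac}M^2\rho_v$. For a hole of horizon size they obtained the growth factor $(1-1.639f_{vac})^{-1}$, and hence the bound $f_{vac}<0.61$. Here we drop this law and its free efficiency. We derive both the growth factor and the threshold of unbounded growth from the field equations.

In BD theory the gravitational constant is replaced by a field, $G=\phi^{-1}$. Solar system data require a large coupling, $\omega>4\times10^4$ \cite{cassini}. A vacuum energy $\rho_v$ makes $\phi$ grow without limit and drives a power law expansion \cite{ext}. In the Einstein frame it acts as an exponential potential for $\ln\phi$. Vacuum energy has $\rho+p=0$ and carries no flux into a black hole \cite{bde}, so what the hole absorbs is the rolling BD field.

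Simple accretion laws let a PBH of horizon size grow as fast as the universe \cite{zn}, but they are unreliable for such large holes \cite{ch}. For an accelerating exponential potential, self-similar growth inside an exactly Friedmann exterior was excluded in \cite{hmc}, while the review \cite{chm} suggests that it may occur with other exteriors. In scalar-tensor theory Barrow asked whether a hole remembers the value of $G$ at its formation \cite{barrow}. Jacobson showed perturbatively that a small hole does not, and that its mass varies as $G^{-1/2}$ \cite{jac}.

The closest earlier work concerns slowly rolling fields. Chadburn and Gregory \cite{cg} found the scalar profile which is regular on both horizons of Schwarzschild-de Sitter (SdS) space, and its first order back reaction. Gregory, Kastor and Traschen \cite{gkt} showed that to this order the geometry passes through a sequence of SdS metrics. Beyen, Hamamc\i, Meerts and Van den Bleeken \cite{bhmv} made this a systematic expansion in slow time, solved its leading order by quadrature and computed the next order. Simulations for a quartic potential appear in \cite{dgl}. The expansions are formal, and we know of no bound on their remainders. The stability theorems for constant $\Lambda$ \cite{hv} and for power law inflation without a black hole \cite{ring} do not supply one. The total growth depends on an infinite time interval, during which $\Lambda\to0$ and the scales of the two horizons separate without limit.

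In the present work we control the nonlinear solution over this whole interval. Let $r_H$ be the Einstein frame radius of the event horizon, and $x_i$ the initial ratio of the black hole and cosmological horizon radii. For large $\omega$ and the initial data described in Section 2, we prove that
\begin{equation}\label{main}
\frac{r_H(\infty)}{r_H(0)}=\frac{(1+x_i)^{1/2}}{(1-x_i)^{\gamma}}\Big[1+O\Big(x_i\frac{\ln\omega}{\omega}\Big)\Big]
\end{equation}
uniformly in $0<x_i<1$, where
\begin{equation}\label{gamma}
\gamma=\frac{6\omega+5+\sqrt{(2\omega+7)(18\omega-1)}}{4(2\omega-1)} .
\end{equation}
At fixed $x_i$ and $\omega\to\infty$ we have $\gamma\to3/2$, and (\ref{main}) reduces to the integral of the leading order equations of \cite{gkt,bhmv}. We do not claim that limit as new. The new results are global existence and stability for every size, an error bound valid for all time, and the exact exponent. No finite order in $1/\omega$ gives (\ref{main}) uniformly, because any error in $\gamma$ becomes an unbounded factor as $x_i\to1$.

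\section{Black Holes and Vacuum Energy in Brans-Dicke Theory}

We use the Einstein metric $g$, which is $\phi$ times the BD metric, and put
\begin{equation}
\epsilon=\frac{2}{2\omega+3},\qquad \phi=\phi_ie^{\epsilon\tau},\qquad \Lambda=\frac{8\pi\rho_v}{\phi^2}.
\end{equation}
With vacuum energy as the only matter, the field equations are
\begin{equation}\label{field}
R_{ab}=\epsilon\,\partial_a\tau\,\partial_b\tau+\Lambda g_{ab},\qquad \Box\tau=-2\Lambda .
\end{equation}
The field $\tau$ will serve as time. The constants denoted by $K$, and those implied by $O(\cdot)$, are independent of $\epsilon$, of time and of the solution. We write $A\asymp B$ when $A/B$ lies between two positive constants of this kind.

Take $g=-\Omega^2du\,dv+r^2d\Sigma^2$, with $d\Sigma^2$ the unit sphere and $\nabla\tau$ timelike. Define the outgoing and ingoing null vectors $D_+=\tau_v^{-1}\partial_v$ and $D_-=\tau_u^{-1}\partial_u$, and set
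\[
c_\pm=D_\pm r,\qquad N=-\frac1{|\nabla\tau|^2}=\frac{\Omega^2}{4\tau_u\tau_v},\qquad \nabla_{D_\pm}D_\pm=\kappa_\pm D_\pm .
\]
The Misner-Sharp mass $m$ is given by $f=1-2m/r=-c_+c_-/N$. The scalar equation reads
\[
S\equiv\frac{\tau_{uv}}{\tau_u\tau_v}=2\Lambda N-\frac{c_++c_-}{r}.
\]
The wave operator of the $(u,v)$ plane obeys $-N\Box_2=D_\mp D_\pm+SD_\pm$. The angular equation $r\Box_2r=1-f-\Lambda r^2$, the Raychaudhuri equations and the identity $\kappa_+=D_+\ln(\Omega^2/\tau_v)$, with its ingoing analogue, give respectively
\begin{align}
D_\mp c_\pm&=\frac{c_\pm^2-N}{r}+\Lambda N(r-2c_\pm),\label{e1}\\
D_\pm c_\pm&=\kappa_\pm c_\pm-\frac{\epsilon r}{2},\label{e2}\\
D_\pm\ln N&=\kappa_\pm-S.\label{e3}
\end{align}
They imply
\begin{equation}\label{mass}
\partial_rm=\frac{\Lambda r^2}{2}+\frac{\epsilon r^2}{4N},\qquad
\partial_\tau m\big|_r=-\frac{\epsilon r^2(c_++c_-)}{4N}.
\end{equation}
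The remaining Einstein equation is $-\Box_2\ln\Omega^2=2(1-f)/r^2-\epsilon/N$. Together with (\ref{e1})--(\ref{e3}) it gives
\begin{align*}
D_\mp\kappa_\pm&=-S\kappa_\pm+\frac{2(N+c_+c_-)}{r^2}-\epsilon-D_\pm S-S^2\\
&=-\Big(2S+\frac{c_\mp}{r}\Big)\kappa_\pm+\Lambda N\Big(1+\frac{2c_\pm}{r}\Big)
+\frac{N-c_+c_--2c_\pm^2}{r^2}+\epsilon\Big(4\Lambda N-\frac32\Big).
\end{align*}
For $W_\pm=2c_\pm-r\kappa_\pm$ this becomes
\begin{equation}\label{e4}
D_\mp W_\pm=-2SW_\pm-\frac{3(N+c_+c_-)}{r}+\Lambda N(r+2c_\pm)+\epsilon r\Big(\frac32-4\Lambda N\Big).
\end{equation}
The $W_\pm$ are essentially second derivatives of $r\tau$ along light rays. The use of such quantities comes from work on solutions with a regular centre \cite{chr}.

Equations (\ref{field}) have the known self-similar Kantowski-Sachs solution (see \cite{coley})
\begin{equation}\label{ks}
g=-\frac{1+2\epsilon}{4\Lambda}d\tau^2+e^\tau dz^2+L^2d\Sigma^2,\qquad
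L=[(1-2\epsilon)\Lambda]^{-1/2}\propto e^{\epsilon\tau},
\end{equation}
which becomes the Nariai solution at $\epsilon=0$. We measure lengths in units of $L$ and define
\[
R=\frac rL,\qquad C_\pm=\frac{c_\pm}{L}-\epsilon R,\qquad h=\frac N{L^2}+\epsilon^2R,\qquad V_\pm=\frac{W_\pm}{L}-\epsilon R .
\]
We write $Z=(C_+,C_-,h)$ and $U=(Z,V_+,V_-)$. The shifts are chosen so that (\ref{ks}) is the point $R=1$, $U=U_*=(0,0,\frac14,-\frac12,-\frac12)$ for every $\epsilon$. In the coordinates $(\tau,R)$ we have $D_\pm=\partial_\tau+C_\pm\partial_R$, and the field equations become
\begin{equation}\label{sys}
\begin{aligned}
D_\mp C_\pm&=(C_\pm^2-h)/R+h(R-2C_\pm)+\epsilon\mathcal E,\\
D_\pm C_\pm&=C_\pm(2C_\pm-V_\pm)/R+\epsilon\mathcal E,\\
D_\pm h&=h\big[(2C_\pm-V_\pm)/R-S_0\big]+\epsilon\mathcal E,\\
D_\mp V_\pm&=-2S_0V_\pm-3(h+C_+C_-)/R+h(R+2C_\pm)+\epsilon\mathcal E,
\end{aligned}
\end{equation}
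where $S_0=2h-(C_++C_-)/R$. Since every shift is a multiple of $\epsilon R$, each $\mathcal E$ is a polynomial in $(R,U)$ with bounded coefficients. Each $\mathcal E$ vanishes at $(1,U_*)$, because all the other terms do. We shall need the first two equations in full:
\begin{align}
D_\mp C_\pm&=\frac{C_\pm^2}{R}+\epsilon(C_\pm-C_\mp)-(h-\epsilon^2R)\Big[\frac{1-R^2}{R}+\frac{2C_\pm}{1-2\epsilon}\Big],\label{x1}\\
D_\pm C_\pm&=\frac{C_\pm(2C_\pm-V_\pm)}{R}+\epsilon\Big(C_\pm-V_\pm-\frac R2\Big).\label{x2}
\end{align}
We shall also use
\[
p=-C_-/h,\qquad q=C_+/h,\qquad F=-C_+C_-/h .
\]

At $\epsilon=0$ the system has the stationary solutions of \cite{cg,gkt}. For $0<R_b<1$ let $R_c>1$ solve $R_b^2+R_bR_c+R_c^2=3$, and put
\[
x=\frac{R_b}{R_c},\qquad \delta=1-R_b,\qquad \mu=R_b-\frac{R_b^3}{3},\qquad \bar F=1-\frac\mu R-\frac{R^2}{3},
\]
\[
w=\frac{2(R_c-R_b)}{R_b^2+R_c^2},\qquad B=R_b^2\Big(w+\frac{2R_b}3\Big),\qquad y=\frac B{R^2}-\frac{2R}{3}.
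\]
The SdS metric with metric function $\bar F$ has horizons at $R_b$ and $R_c$. If $t_s$ is its static time, the field $\tau=wt_s+\int y\,dR/\bar F$ satisfies $\Box\tau=-2$. Its variables, marked by a bar, are $\bar p=w+y$, $\bar q=w-y$ and
\[
\bar C_+=\Big(1-\frac{R_b}R\Big)\frac{A}{A_c},\quad \bar C_-=(R-R_c)\frac A{A_b},\quad
\bar h=\frac{3A}{A_bA_c},\quad \bar V_\pm=2\bar C_\pm-R\,\partial_R\bar C_\pm ,
\]
where
\[
A=R+R_b+R_c,\qquad A_b=2R+\frac{3B(R+R_b)}{RR_b^2},\qquad A_c=2+\frac{3B(R+R_c)}{R^2R_c^2}.
\]
We work on the interval $I=[R_b(1-\delta/2),\,R_c+\delta]$, which extends beyond both horizons. The functions $A$, $A_b$ and $A_c$ are smooth and positive in the variables $(R_b,R,R_b/R)$, up to the boundary of their bounded range. Hence $\bar U$, $R\,\partial_R\bar U$ and $R_b\,\partial_{R_b}\bar U$ are bounded on $I$ uniformly in $R_b$, and
\begin{equation}\label{ref}
\begin{gathered}
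\bar h\asymp1,\qquad \bar C_+\asymp\frac{R-R_b}{R},\qquad \bar C_-\asymp R-R_c,\qquad \bar C_+-\bar C_-=2w\bar h\asymp\delta,\\
\bar S_0=2\bar h\Big(\frac13+\frac B{R^3}\Big),\qquad B\asymp R_b^2,\qquad |R-1|+|\bar U-U_*|\le K\delta .
\end{gathered}
\end{equation}

For a solution with $\epsilon>0$, we define $R_b(\tau)$ by $C_+(\tau,R_b)=0$. This fixes $x$, $\delta$, $I$ and $\bar U$ at each time. The distance from the SdS family is measured by
\begin{equation}
\eta(\tau)=\delta^{-1}\sup_{I}|U-\bar U| .
\end{equation}

Initial data with $\eta(0)=O(\epsilon)$ exist for every $R_b$. To see this, write $c_\pm=\sqrt N(\chi\pm\Gamma)$, so that $\Gamma^2=f+\chi^2$. The slice $\tau=0$ has metric $dr^2/\Gamma^2+r^2d\Sigma^2$ and principal curvatures $(\partial_r\chi,\chi/r,\chi/r)$, and
\[
\kappa_\pm=2\sqrt N\,\partial_r\chi\pm2\Gamma\,\partial_r\sqrt N-S .
\]
The momentum constraint holds identically, and the Hamiltonian constraint is the first of equations (\ref{mass}). Thus $N$ and $\chi$ are free functions.

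For $R_b\le\frac12$, take $N=L^2\bar h$ and $\chi=(\bar C_++\bar C_-)/(2\sqrt{\bar h})$, and integrate the constraint from $R_b$ with $C_+(R_b)=0$. This gives $f-\bar F=O(\epsilon R)$, and so $\eta(0)=O(\epsilon)$. For $R_b\ge\frac12$, take $V_\pm=\bar V_\pm$ and solve $(C_+-C_-)\partial_RZ=D_+Z-D_-Z$, with the right side taken from (\ref{sys}) and $Z=\bar Z$ at $R_b$. These radial equations imply the constraint, and they determine $V_\pm$ from $Z$. In the variables $(R-1)/\delta$ and $(Z-Z_*)/\delta$ they form a regular system on a bounded interval, perturbed by $O(\epsilon)$. So again $\eta(0)=O(\epsilon)$. In both cases the free functions can then be perturbed at will.

We can now state what is proved in Sections 3 and 4.

\medskip\noindent
\emph{There are positive constants $\omega_0$, $\eta_0$ and $K_0$ with the following property. Let $\omega\ge\omega_0$, and take smooth spherically symmetric data with any $x_i\in(0,1)$ and with $\eta(0)\le\eta_0$. Then the solution exists on $I(\tau)$ for all $\tau\ge0$ and satisfies}
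\begin{equation}\label{stab}
\eta(\tau)<K_0\big(\epsilon+\eta(0)e^{-\tau/K_0}\big).
\end{equation}
\emph{The ratio $x$ decreases to zero, and the black hole event horizon obeys (\ref{main}).}

\section{Study of Accretion in three size regimes}

In this section we prove (\ref{stab}) and global existence. We first collect some bounds which hold as long as $\eta$ and $\epsilon$ are small.

By (\ref{ref}), each $\mathcal E$ is $O(\delta)$ and $C_+-C_-\asymp\delta$. If $D_\pm\psi=\mathcal R(R,U)+\epsilon\mathcal E$ is any one of equations (\ref{sys}), then
\begin{equation}\label{dev}
D_\pm(\psi-\bar\psi)=\mathcal R(R,U)-\mathcal R(R,\bar U)-(C_\pm-\bar C_\pm)\partial_R\bar\psi
-\frac{dR_b}{d\tau}\partial_{R_b}\bar\psi+O(\epsilon\delta).
\end{equation}
The components of $Z$ have an equation in each null direction. Subtracting the two gives
\begin{equation}\label{lip}
R\,|\partial_R(Z-\bar Z)|\le K(\eta+\epsilon).
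\end{equation}
So $R_b$ is a simple zero of $C_+$, and $C_+\asymp(R-R_b)/R$ on $I$. Equation (\ref{x2}) at $R_b$ gives $dR_b/d\tau=\epsilon(V_++R_b/2)/\partial_RC_+$. At that point $\partial_R\bar C_+=1/(2\sigma)$ and $\bar V_+=-R_b/(2\sigma)$, where
\begin{equation}\label{sigma}
\sigma=\frac{wR_b}{1-R_b^2}=\frac{2x(1+x+x^2)}{(1+2x)(1+x^2)},\qquad 1-\sigma=\frac{1-x^2}{(1+2x)(1+x^2)} .
\end{equation}
Since $\sigma\asymp R_b$, $1-\sigma\asymp\delta$ and $|V_+-\bar V_+|\le\eta\delta$, we obtain
\begin{equation}\label{drift}
\frac{d\ln R_b}{d\tau}=-\epsilon(1-\sigma)\big[1+O(\eta+\epsilon)\big].
\end{equation}
Thus the term containing $dR_b/d\tau$ in (\ref{dev}) is $O(\epsilon\delta)$, and (\ref{lip}) also holds with $\partial_\tau$ in place of $\partial_R$.

From (\ref{sys}) we find $D_\pm[R(1-F)-R^3/3]=O(\epsilon R\delta^2)$, since each error term is multiplied by $C_+$ or $C_-$. We subtract the two equations and integrate from $R_b$, where $F=0$. As $|R-R_b|\le KR\delta$, the result is
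\begin{equation}\label{FF}
F-\bar F=O(\epsilon R\delta^2).
\end{equation}
Equations (\ref{sys}) also give $D_-(Rp)=C_-(q-2R)$ and $D_+(Rq)=C_+(p+2R)$ up to $O(\epsilon R\delta)$. Therefore
\begin{equation}\label{pq}
\begin{aligned}
D_-[R(p-\bar p)]&=C_-(q-\bar q)+O(\epsilon R\delta),\\
D_+[R(q-\bar q)]&=C_+(p-\bar p)+O(\epsilon R\delta).
\end{aligned}
\end{equation}

At each end of $I$ both families of light rays move out of $I$ with speed at least $\delta/K$, while the end moves with speed $O(\epsilon\delta)$. So rays followed to the past stay in $I$, and no boundary condition is needed.

The solution continues as long as $\eta$ stays small. Indeed, on a finite time interval (\ref{drift}) keeps $R_b$ and $\delta$ away from zero, and (\ref{lip}) bounds the derivatives of $Z$. The derivatives of $V_\pm$, and then all higher derivatives, obey linear transport equations with bounded coefficients. So the solution is smooth up to the last slice, and the local existence theorem for the Einstein-scalar equations \cite{cauchy} extends it. Global existence therefore follows from (\ref{stab}).

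Suppose that (\ref{stab}) fails for every choice of the constants. Then for each large integer $j$ there is a solution with $\epsilon,\eta(0)\le j^{-2}$, and a first time $\tau_j$ at which
\[
\eta(\tau_j)=j\big(\epsilon+\eta(0)e^{-\tau_j/j}\big)\equiv\lambda_j .
\]
Here $\lambda_j\to0$ and $\epsilon/\lambda_j\to0$. For any quantity $\psi$ put
\[
\hat\psi=\frac{\psi-\bar\psi}{\lambda_j\,\delta(\tau_j)} .
\]
We call $[\max(0,\tau_j-T),\tau_j]$, with $T$ fixed, a window. The symbol $o(1)$ denotes a quantity which tends to zero uniformly on every window as $j\to\infty$. On a window, $R_b$ and $\delta$ change by a factor $1+o(1)$, and $|\hat U|\le1+o(1)$. If the window contains $\tau=0$, then $\hat U=o(1)$ at that time. We shall show that $\hat U=o(1)$, which contradicts $\sup_I|\hat U(\tau_j)|=1$.

We shall repeatedly use the following consequence of damping:
\begin{equation}\label{damp}
D_\pm\hat\psi=-a\hat\psi+o(1),\quad a\ge1/K\qquad\Longrightarrow\qquad\hat\psi=o(1).
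\end{equation}
To see it, follow a ray to the past for a time $T'$, or until $\tau=0$. This gives $|\hat\psi|\le Ke^{-T'/K}+o(1)$, and $T'$ is arbitrary.

After passing to a subsequence, $x(\tau_j)$ tends to a limit $x_*$. There are three cases.

\subsection{Comparable horizons $(0<x_*<1)$}

By (\ref{lip}), the functions $\hat Z$ are uniformly Lipschitz. We shift $\tau_j$ to zero and take a subsequence which converges on every window. If the original $\tau_j$ are bounded, we extend the limit by zero to the past. By (\ref{pq}), the limits $P$ and $Q$ of $R\hat p$ and $R\hat q$ are bounded Lipschitz solutions, for $\tau\le0$, of
\begin{equation}\label{lin}
(\partial_\tau+\bar C_-\partial_R)P=\bar C_-\frac QR,\qquad (\partial_\tau+\bar C_+\partial_R)Q=\bar C_+\frac PR .
\end{equation}
We have $Q=0$ at $R_b$ by the definition of $R_b$, and $P=0$ at $R_c$ by (\ref{FF}). We claim that $P=Q=0$.

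First suppose that $P$ also vanishes at $R_b$. Equations (\ref{lin}) say that $dP/dR=Q/R$ along ingoing rays and $dQ/dR=P/R$ along outgoing rays. For $R<R_c$, each ingoing ray crosses $R_b$ and each outgoing ray tends to $R_b$ in the past. So $\Theta(R)=\sup_\tau(|P|+|Q|)$ satisfies
\begin{equation}\label{side}
\Theta(R)\le2\Big|\int_{R_b}^R\Theta(R')\frac{dR'}{R'}\Big| ,
\end{equation}
and Gronwall's inequality gives $\Theta=0$. For $R<R_b$ this uses only the past of each point. For $R_b<R<R_c$ it applies to solutions defined for all $\tau$. In the same way, using only the past, $P=Q=0$ at $R_c$ implies $P=Q=0$ for $R>R_c$.

Next, (\ref{lin}) has the conservation law
\[
\partial_\tau e+\partial_R(Q^2-P^2)=0,\qquad e=\frac{Q^2}{\bar C_+}-\frac{P^2}{\bar C_-},
\]
with $e\ge0$ between the horizons. Fix $R_0\in(R_b,R_c)$ and $s<s_1\le0$. We integrate over the part of the future of the point $(s,R_0)$ which lies between the horizons and has $\tau\le s_1$. This gives
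\begin{equation}\label{en}
\int_{\tau=s_1}e\,dR+\int_{R_b}P^2d\tau+\int_{R_c}Q^2d\tau
=\int_{\rm in}Q^2\zeta\,|dR|+\int_{\rm out}P^2\zeta\,dR ,
\end{equation}
where $\zeta=1/\bar C_+-1/\bar C_-$, and the last two integrals run along the two rays from that point. Since $Q=O(R-R_b)$ and $P=O(R_c-R)$, their integrands are bounded by an integrable function of $R$ which does not depend on $s$.

Letting $s\to-\infty$ shows that $P(\cdot,R_b)$ is square integrable. Being Lipschitz, it tends to zero in the past. Any limit of time translates of $(P,Q)$ towards $-\infty$ is therefore defined for all $\tau$ and has $P=0$ at $R_b$. By (\ref{side}) it vanishes between the horizons. So $P$ and $Q$ tend to zero there as $\tau\to-\infty$, and the right side of (\ref{en}) tends to zero by dominated convergence. Hence $e=0$ at every time $s_1$. The first step extends this beyond both horizons, which proves the claim.

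Away from $R_b$ and $R_c$ we have $C_+=F/p$, $C_-=-F/q$ and $h=F/(pq)$, and $\hat F=o(1)$ by (\ref{FF}). So the limit of $\hat Z$ vanishes there, and by continuity everywhere. Finally, (\ref{dev}) gives
\begin{equation}\label{Vhat}
D_\mp\hat V_\pm=-2\bar S_0\hat V_\pm+O(|\hat Z|/R)+o(1).
\end{equation}
Since $\bar S_0\ge1/K$, (\ref{damp}) gives $\hat V_\pm=o(1)$. Thus $\hat U=o(1)$.

\subsection{Nearly equal horizons $(x_*=1)$}

Now $\delta\to0$, $\bar U\to U_*$ and $\partial_R\bar C_\pm\to\frac12$. Linearising (\ref{dev}) at $(1,U_*)$, we get
\begin{align*}
D_+\hat C_+&=o(1),\\
D_+\hat C_-&=-\tfrac12(\hat C_++\hat C_-)+o(1),\\
D_\mp\hat V_\pm&=-\hat V_\pm+O(|\hat C_+|+|\hat C_-|)+o(1),\\
D_+\hat h&=-\tfrac12\hat h-\tfrac14\hat V_++O(|\hat C_+|+|\hat C_-|)+o(1).
\end{align*}
The third equation has no term in $\hat h$, because its coefficient $-4V_\pm-2$ vanishes at $U_*$.

Adding the first two equations and using (\ref{damp}) gives $\hat C_++\hat C_-=o(1)$. Equation (\ref{FF}) gives $\bar C_-\hat C_++\bar C_+\hat C_-=o(1)\,\delta$. Since $\bar C_\pm=O(\delta)$ and $\bar C_+-\bar C_-\asymp\delta$, it follows that $\hat C_\pm=o(1)$. Applying (\ref{damp}) to the third equation and then to the fourth gives $\hat U=o(1)$.

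\subsection{Small black holes $(x_*=0)$}

Put $b=R_b(\tau_j)$, so that $b\to0$. We first show that the deviation decays away from the hole, and then that it vanishes near the hole.

In the far zone $R\ge2b$ we have $C_+\asymp1$ and $q\asymp1$. There we use
\[
\alpha=1/C_+,\qquad q,\qquad Y=\alpha^2V_+,\qquad X=q^2V_- .
\]
Together with $F$ these determine $U$, and the change of variables has bounded derivatives in both directions. Equations (\ref{sys}) and (\ref{FF}) give
\begin{align*}
\alpha D_+(R^2\alpha)&=RY+O(\epsilon R^2),&
\alpha D_+X&=-2\bar F-3\mu q/R^2+O(\epsilon),\\
\alpha D_+(Rq)&=\bar F\alpha+2R+O(\epsilon R),&
qD_-Y&=2\bar F'Y-3\mu\alpha/R^2+2+O(\epsilon).
\end{align*}
Along outgoing rays $\alpha D_+=d/dR$, so
\begin{equation}\label{out}
\frac{d(R^2\hat\alpha)}{dR}=R\hat Y+o(1)R^2,\quad
\frac{d(R\hat q)}{dR}=\bar F\hat\alpha+o(1),\quad
\frac{d\hat X}{dR}=-\frac{3\mu\hat q}{R^2}+o(1).
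\end{equation}
Along ingoing rays $qD_-R=-F$, and another use of (\ref{FF}) gives
\begin{equation}\label{in}
qD_-\hat Y=2\bar F'\hat Y-3\mu\hat\alpha/R^2+o(1).
\end{equation}

For $R\ge1$ we have $\bar F'\le-\frac12$ and $\mu=o(1)$. Ingoing rays followed to the past stay in this region, so (\ref{damp}) gives $\hat Y=o(1)$ there. For $2b\le R\le1$ we have $\bar F\asymp1$, and (\ref{in}) becomes
\begin{equation}\label{in2}
\frac{d(\bar F^2\hat Y)}{dR}=\frac{3\mu\bar F\hat\alpha}{R^2}+o(1).
\end{equation}
We integrate (\ref{in2}) inwards from $R=1$, and (\ref{out}) outwards from $R=2b$. Each integration takes a bounded time. A ray which starts at $\tau=0$ instead has initial value $o(1)$.

Suppose that $|\hat\alpha|\le K(b/R)^\theta+o(1)$ for some $0\le\theta\le\frac34$. As $\mu\le Kb$, equation (\ref{in2}) gives $|\hat Y|\le K(b/R)^{1+\theta}+o(1)$. The first of equations (\ref{out}) then gives the same bound for $\hat\alpha$. We apply this with $\theta=0$ and then with $\theta=\frac34$, and use the second of equations (\ref{out}). The result is
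\begin{equation}\label{far}
|\hat\alpha|+|\hat Y|\le K(b/R)^{7/4}+o(1),\qquad |\hat q|\le Kb/R+o(1).
\end{equation}

Near the hole, choose any times $s_j$ in a fixed window and use the variables $\rho=R/b$ and $(\tau-s_j)/b\le0$. By (\ref{lip}), $\hat Z$ is uniformly Lipschitz in these variables. Along a subsequence, $\rho\hat p$ and $\rho\hat q$ converge to a solution $(P,Q)$ of (\ref{lin}), extended by zero to the past if $s_j/b$ is bounded. The background is now the Schwarzschild metric, with
\[
\rho\ge\frac12,\qquad \bar C_\pm=\pm\frac{\sqrt3}{2}\,\frac{1-\rho^{-1}}{1\pm\rho^{-2}} .
\]
We have $Q=0$ at $\rho=1$. Since $p=F\alpha$, (\ref{far}) gives $|P|\le K\rho^{-3/4}$. The integrand $P^2\zeta$ in (\ref{en}) is therefore again bounded by an integrable function. The argument of Section 3.1 applies with $R_c=\infty$ and gives $P=Q=0$. As the $s_j$ were arbitrary,
\begin{equation}\label{near}
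\hat Z=o(1)\quad\mbox{for } R\le\rho_0b,\ \mbox{for every fixed }\rho_0>2 .
\end{equation}

In this near zone $b\bar S_0$ has a positive lower bound depending only on $\rho_0$, and (\ref{Vhat}) reads $bD_\mp\hat V_\pm=-2b\bar S_0\hat V_\pm+o(1)$. Outgoing rays followed to the past stay in the zone, so damping gives $\hat V_-=o(1)$ there. Ingoing rays followed to the past reach $R=\rho_0b$, or $\tau=0$, in a bounded rescaled time. So (\ref{far}) gives $|\hat V_+|\le K\rho_0^{-7/4}+o(1)$ in the zone.

Since $\rho_0$ is arbitrary, $\hat U=o(1)$ in every near zone. Combining this with (\ref{far}), we see that $\hat\alpha$, $\hat Y$ and $\hat q$ are $o(1)$ throughout the far zone. The last of equations (\ref{out}) gives the same for $\hat X$, because $\int_{2b}^\infty\mu R^{-2}dR\le K$. Thus $\hat U=o(1)$ in this case too, and (\ref{stab}) is proved.

\section{Evolution of PBH in the vacuum dominated era}

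We now use (\ref{stab}) to find the growth of the hole. By (\ref{drift}), $x$ decreases monotonically and tends to zero. So none of these holes keeps pace with the cosmological horizon.

\subsection{Event horizon}

Along an outgoing ray, $d(R-R_b)/d\tau=C_++O(\epsilon R_b\delta)$, with $C_+\asymp(R-R_b)/R$. Consider the tube
\begin{equation}\label{tube}
|R-R_b|\le K_1\epsilon R_b^2\delta ,
\end{equation}
where $K_1$ is a large constant. A ray on or outside its boundary moves away from $R_b$ at an exponential rate of at least $1/K$, whereas the width of the tube changes at a relative rate $O(\epsilon)$. Such a ray never returns and eventually leaves $I$. The rays which leave the tube through its two sides form disjoint nonempty open sets, so some ray stays in the tube for ever. It is unique, because $\partial_RC_+\ge1/K$ there.

Outgoing rays which start between this ray and the timelike curve $R=1$ reach that curve, while those inside it do not. It is therefore the black hole event horizon. Once $\delta\gg\epsilon$, the spheres at the inner end of $I$ have $c_\pm<0$ and are trapped.

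From now on $m(\tau)$ denotes the Misner-Sharp mass at $r_b=LR_b$. There $c_+=\epsilon r_b$, so $f=O(\epsilon x)$. Together with (\ref{tube}) this gives
\begin{equation}\label{rH}
r_H=r_b\,[1+O(\epsilon x)]=2m\,[1+O(\epsilon x)].
\end{equation}
It is thus enough to prove (\ref{main}) for $m$. The error in (\ref{rH}) tends to zero with $x$, so $r_H$ has a limit whenever $m$ does.

\subsection{Holes away from the threshold $(\delta(0)\ge\epsilon^2/2)$}

At $R_b$ we have $-\bar C_-/(2\bar h)=w$. Also $d\ln r_b/d\tau=\epsilon\sigma+O(\epsilon(\eta+\epsilon))$ by (\ref{drift}). Equations (\ref{mass}) and (\ref{sigma}) then give
\begin{equation}\label{rate}
\frac{d\ln m}{d\tau}=\epsilon(wR_b+\sigma R_b^2)+O\big(\epsilon x(\eta+\epsilon)\big)=\epsilon\sigma\big[1+O(\eta+\epsilon)\big].
\end{equation}
The error is relative even for very small holes, and this allows us to integrate to infinite time. Since $R_b^2=3x^2/(1+x+x^2)$, equations (\ref{drift}) and (\ref{rate}) combine to give
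\begin{equation}
d\ln m=-\big[1+O(\eta+\epsilon)\big]\,\frac{2+x}{1-x^2}\,dx .
\end{equation}
By (\ref{rate}), the decaying term in (\ref{stab}) contributes only $O(\epsilon x_i)$ to the integral. Therefore $m$ has a finite limit, and
\begin{equation}\label{adi}
\ln\frac{m(\infty)}{m(0)}=[1+O(\epsilon)]\,\ln\frac{(1+x_i)^{1/2}}{(1-x_i)^{3/2}} .
\end{equation}
This holds for every $x_i\in(0,1)$. When $\delta(0)\ge\epsilon^2/2$, we have $|\ln(1-x_i)|\le Kx_i\ln(1/\epsilon)$. Since $\gamma=\frac32+O(\epsilon)$, equation (\ref{adi}) then gives (\ref{main}).

\subsection{Holes near the threshold $(\delta(0)<\epsilon^2/2)$}

For these holes the error in (\ref{adi}) can be arbitrarily large, and the first stage of growth must be treated exactly in $\epsilon$.

While $\delta$ is small, (\ref{drift}) gives $d\ln\delta/d\tau\asymp\epsilon$. Up to the time $\tau_1=K_0\ln(1/\epsilon)$, both $\delta$ and $m$ change by a factor $1+O(\epsilon\ln(1/\epsilon))$. After that time $\eta=O(\epsilon)$. Let $\tau_2>\tau_1$ be the time at which $\delta=\epsilon^2$. Then
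\begin{equation}\label{int}
\int_{\tau_1}^{\tau_2}\delta\,d\tau\le K\epsilon .
\end{equation}
Since $R-1$, $C_\pm$ and $h-\frac14$ are $O(\delta)$, equation (\ref{x1}) becomes
\[
D_\mp C_\pm=\epsilon(C_\pm-C_\mp)+\frac{1-4\epsilon^2}{2}(R-1)-\frac{1+2\epsilon}{2}C_\pm+O(\delta^2).
\]
Write $C_\pm=k(R-1)\pm a_\pm$. The terms in $R-1$ cancel if $2k^2+(1+2\epsilon)k=1-4\epsilon^2$, and we take the positive root
\[
k=\tfrac14\Big[\sqrt{(1+2\epsilon)(9-14\epsilon)}-1-2\epsilon\Big]=\tfrac12+O(\epsilon).
\]
Now $\bar C_\pm=\frac12(R-1\pm\delta)+O(\delta^2)$. So on $[\tau_1,\tau_2]$ we have $a_\pm=\frac12\delta\,[1+O(\epsilon)]$, and
\begin{equation}\label{pf}
D_\mp a_\pm=(k+\epsilon)a_\mp-\big[\tfrac12+O(\delta)\big]a_\pm .
\end{equation}

The coupling $k+\epsilon$ is positive, and rays followed to the past stay in $I$. Hence (\ref{pf}) obeys a comparison principle. With $\nu=k+\epsilon-\frac12$, both $a_+$ and $a_-$ lie between the two functions
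\[
\tfrac12\delta(\tau_1)(1\pm K\epsilon)\exp\Big[\nu(\tau-\tau_1)\pm K\int_{\tau_1}^\tau\delta\,d\tau'\Big].
\]
Using (\ref{int}), we find $\nu(\tau_2-\tau_1)=\ln[\delta(\tau_2)/\delta(\tau_1)]+O(\epsilon)$. During this stage $2m=L\,[1+O(\epsilon)]$, with $L\propto e^{\epsilon\tau}$. Therefore
\begin{equation}\label{stage}
\ln\frac{m(\tau_2)}{m(\tau_1)}=\gamma\ln\frac{\delta(\tau_2)}{\delta(\tau_1)}+O(\epsilon),
\end{equation}
where
\[
\gamma=\frac\epsilon\nu=\frac{3-2\epsilon+\sqrt{(1+2\epsilon)(9-14\epsilon)}}{4(1-2\epsilon)} .
\]
Substituting $\epsilon=2/(2\omega+3)$ gives (\ref{gamma}).

From $\tau_2$ onwards, Section 4.2 applies. We multiply the growth factors of the three stages and use $1-x=2\delta\,[1+O(\delta)]$. The dependence on $\delta(\tau_2)$ cancels, and we obtain (\ref{main}). This completes the proof.

\section{Constraints on the mass and growth of PBH}

The growth factor (\ref{main}) is finite for every $x_i<1$ and diverges as $(1-x_i)^{-\gamma}$ when $x_i\to1$. At $x=1$ there is the exact solution (\ref{ks}), whose radius grows in proportion to $\phi$ without bound. So the threshold $x=1$ is sharp. By (\ref{tube}), one may compute $x_i$ from $r_H(0)$ in place of $r_b(0)$ without affecting (\ref{main}). Table 1 lists some values of the growth factor.

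\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$x_i$ & 0.1 & 0.5 & 0.6 & 0.8 & 0.9\\
\hline
$r_H(\infty)/r_H(0)$ & 1.23 & 3.46 & 5 & 15 & 43.6\\
\hline
\end{tabular}
\caption{Total growth of the Einstein frame radius, from (\ref{main}) with $\omega\to\infty$.}
\end{table}

In the BD frame the horizon radius is $\tilde r=r_H/\sqrt\phi$. We define the mass by $M=\tilde r/(2G)$, with $G=1/\phi$. The condition $r_H<L$ for finite growth then reads
\begin{equation}\label{thr}
M_i<\Big[\frac{2\omega+3}{32\pi(2\omega-1)\,G_i^3\rho_v}\Big]^{1/2},
\end{equation}
and at late times
\begin{equation}\label{MJ}
\frac{M}{M_i}=\Big(\frac{G_i}{G}\Big)^{1/2}\frac{(1+x_i)^{1/2}}{(1-x_i)^{\gamma}}\Big[1+O\Big(x_i\frac{\ln\omega}{\omega}\Big)\Big].
\end{equation}
Equations (\ref{thr}) and (\ref{MJ}) replace the bound $f_{vac}<0.61$ and the factor $(1-1.639f_{vac})^{-1}$ of \cite{dns}. The divergence at the threshold has exponent $\gamma=\frac32+\frac{8}{3\omega}+O(\omega^{-2})$, where the assumed law gives a simple pole.

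The quantity which saturates is $GM^2$, and not $M$ as in \cite{dns}. The first factor in (\ref{MJ}) is Jacobson's mass magnification \cite{jac}. In the homogeneous background \cite{ext} it equals $1+\epsilon H_i(t-t_i)$ to leading order in $1/\omega$, where $t$ is cosmic time and $H^2=8\pi G\rho_v/3$. Moreover, $\phi$ is constant on spacelike slices which cross both horizons, and it tends to infinity along the event horizon. So for our data the absence of gravitational memory holds nonlinearly, for every size below the threshold.

We can also read off the efficiency of the irreversible growth of a small hole. For $x\ll1$ we have $\sigma\simeq2x$ and $x\simeq2GMH$, and far from the hole $d\tau/dt\simeq2H$. After the transient, (\ref{rate}) takes the form of the law assumed in \cite{dns}, with
\begin{equation}
f_{vac}\simeq\frac{4\epsilon}{3}\simeq\frac{4}{3\omega}.
\end{equation}
This agrees with the test field rate \cite{jac,bde}, and is about $3\times10^{-5}$ at $\omega=4\times10^4$. Such a small efficiency still gives the large factors of Table 1, because a large hole remains comparable to the cosmological horizon for a number of Hubble times of order $\omega$.

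\section{Conclusion}

We have followed a spherical black hole through the whole vacuum dominated era of BD theory, using the nonlinear field equations. For large $\omega$, a solution which starts near the SdS family approaches it exponentially up to an error $O(1/\omega)$, uniformly in the size of the hole. Every such hole below the threshold (\ref{thr}) falls behind the cosmological horizon. Its Einstein frame radius grows by the finite factor (\ref{main}), which diverges at the threshold with the exact exponent (\ref{gamma}), and its BD mass continues to increase as $G^{-1/2}$. Since (\ref{field}) is also Einstein gravity with an exponential potential, the same results hold for sufficiently slow power law inflation and quintessence.

The analysis is classical. It leaves out Hawking evaporation, rotation and any remaining matter or radiation. The constants $\omega_0$ and $\eta_0$ come from a compactness argument and have not been computed, so we have not shown that $\omega_0$ lies below the present observational bound.

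\begin{thebibliography}{99}
\bibitem{dns} D. Dwivedee, B. Nayak and L. P. Singh, arXiv:1403.2983.
\bibitem{bd} C. Brans and R. H. Dicke, Phys. Rev. 124, 925 (1961).
\bibitem{cassini} B. Bertotti, L. Iess and P. Tortora, Nature 425, 374 (2003).
\bibitem{ext} C. Mathiazhagan and V. B. Johri, Class. Quantum Grav. 1, L29 (1984); D. La and P. J. Steinhardt, Phys. Rev. Lett. 62, 376 (1989).
\bibitem{bde} E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. 93, 021102 (2004).
\bibitem{zn} Ya. B. Zel'dovich and I. D. Novikov, Sov. Astron. 10, 602 (1967).
\bibitem{ch} B. J. Carr and S. W. Hawking, Mon. Not. R. Astron. Soc. 168, 399 (1974).
\bibitem{hmc} T. Harada, H. Maeda and B. J. Carr, arXiv:astro-ph/0604225.
\bibitem{chm} B. J. Carr, T. Harada and H. Maeda, arXiv:1003.3324.
\bibitem{barrow} J. D. Barrow, Phys. Rev. D 46, R3227 (1992).
\bibitem{jac} T. Jacobson, Phys. Rev. Lett. 83, 2699 (1999), arXiv:astro-ph/9905303.
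\bibitem{cg} S. Chadburn and R. Gregory, arXiv:1304.6287.
\bibitem{gkt} R. Gregory, D. Kastor and J. Traschen, arXiv:1707.06586 and arXiv:1804.03462.
\bibitem{bhmv} A. Beyen, E. Hamamc\i, K. Meerts and D. Van den Bleeken, arXiv:2310.08127.
\bibitem{dgl} J. Doherty, M. Gracia-Linares and P. Laguna, arXiv:2504.20272.
\bibitem{hv} P. Hintz and A. Vasy, Acta Math. 220, 1 (2018).
\bibitem{ring} H. Ringstr\"om, Commun. Math. Phys. 290, 155 (2009).
\bibitem{chr} D. Christodoulou, Commun. Math. Phys. 105, 337 (1986); J. L. Costa, A. Alho and J. Nat\'ario, Ann. Henri Poincar\'e 14, 1077 (2013).
\bibitem{coley} A. Coley and M. Goliath, arXiv:gr-qc/0004060.
\bibitem{cauchy} H. Ringstr\"om, \emph{The Cauchy Problem in General Relativity} (European Mathematical Society, 2009).
\end{thebibliography}
\end{document}
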